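\documentclass[10pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GCD}{GCD}

\begin{document}

\title[Circulant matrices and increasing maps]{Three-lines circulant matrices and increasing maps of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Poi, Mezzetti, Micha{\l}ek, Mir\'o-Roig and Nevo proved that the determinant and the permanent of a circulant matrix of order $d$ with three lines, in positions $0,a,b$ with $\GCD(a,b,d)=1$, have the same coefficients up to sign. We give a short self-contained proof, based on the fact that an increasing bijection of a set of integers onto itself is a shift. We also recover their description of the support, signs and magnitudes of the coefficients.
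\end{abstract}

\maketitle

\section{Introduction}

Sparse circulant determinants occur in CR geometry \cite{LWW} and in the study of ideals that fail the Weak Lefschetz Property \cite{MM}. In both settings one needs to know which monomials survive when the determinant is expanded. For the permanent, where nothing can cancel, a single congruence on the exponents decides this (\cite{H}, \cite{BN}). For the determinant of the generic circulant matrix of order $d>1$, the same congruence suffices exactly when $d$ is a prime power (\cite{T}, \cite{CMMRS}).

This note concerns the circulant matrix of order $d$ whose first row has $x,y,z$ in positions $0,a,b$ and zeros elsewhere. Loehr, Warrington and Wilf \cite{LWW} showed that no terms of its determinant cancel when $a=1$; they attribute the case of prime $d$ to Codenotti and Resta. De Poi, Mezzetti, Micha{\l}ek, Mir\'o-Roig and Nevo \cite{DMMMN} proved the same whenever $\GCD(a,b,d)=1$. Our purpose is to give a simpler proof of their theorem.

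Both \cite{LWW} and \cite{DMMMN} show that the permutations contributing to a given monomial all have the same cycle type, and both do so in two steps:
\begin{itemize}
\item in each cycle, the number of steps of size $a$, the number of steps of size $b$ and the winding number have no common factor;
\item any two cycles have the same number of steps of each size.
\end{itemize}
In \cite{DMMMN} the first step is an argument on subwords. The second is an induction that contracts a pair of cycles, with several cases, together with two reductions that change $a$, $b$ and $d$.

A topological route is also available from the study of Cayley digraphs. The cycles can be drawn on a torus, and the two steps become the theorems that an essential simple closed curve has a primitive homology class and that disjoint such curves are parallel. This method is due to Curran (see \cite[Theorem 4.3]{WG}, \cite{CW} and, for a recent account, \cite[Appendix A]{P}). It is brief once those two theorems are granted, but they carry the whole difficulty.

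We need neither step, and we use no topology, induction or reduction. We lift the permutation to a map $f$ of integers and note that $f$ is increasing on each residue class modulo $b-a$. An average then shows that a prescribed power of $f$ is a translation (Lemma \ref{lem:key}), and the cycle type is read off from this identity.

The ingredients have classical sources. Comparing a power of an increasing lift with a translation is Poincar\'e's method for rotation numbers of circle maps. The importance of the difference $b-a$ goes back to Rankin's arc-forcing argument \cite{R} (see also \cite[Section 3]{DMM}), and a different use of cyclic order appears in \cite[Section 3]{LWW}. Our contribution is the proof of Lemma \ref{lem:key}, which to our knowledge is new; the theorems are those of \cite{DMMMN}.

The note is arranged as follows. Section \ref{sec:three} states the two theorems. Subsection \ref{structure} proves the main one, and Subsection \ref{existence} adds an explicit permutation that completes the second. Section \ref{sec:GT} recalls how the minimality of Galois-Togliatti systems follows.

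\begin{notation}
We write $[F]_{i,j,l}$ for the coefficient of $x^iy^jz^l$ in a polynomial $F$. Fixed points are not counted among the cycles of a permutation, and $\GCD(0,0,0)=0$.
\end{notation}

\section{Three-lines circulant matrices}\label{sec:three}

From now on $d\ge3$ and $1\le a<b\le d-1$ are integers with $\GCD(a,b,d)=1$, and $A,B$ are nonnegative integers with $A+B\le d$.

\begin{defn}
The \emph{three-lines circulant matrix} $\Circ_{(d;0,a,b)}$ has rows and columns indexed by $\ZZ/d\ZZ$. Its $(i,j)$ entry is $x$, $y$ or $z$ if $j-i$ is $0$, $a$ or $b$, respectively, and is zero otherwise.
\end{defn}

The next two statements are Theorems 2.3 and 2.4 of \cite{DMMMN}.

\begin{theorem}\label{thm:main}
For all $A,B$,
\[
[\det\Circ_{(d;0,a,b)}]_{d-A-B,A,B}=\pm[\per\Circ_{(d;0,a,b)}]_{d-A-B,A,B}.
\]
In particular, the same monomials occur in the determinant and in the permanent.
\end{theorem}

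\begin{theorem}\label{thm:coef}
Let $\gamma=[\det\Circ_{(d;0,a,b)}]_{d-A-B,A,B}$.
\begin{itemize}
\item[(1)] We have $\gamma\ne0$ if and only if $d\mid aA+bB$.
\end{itemize}
In that case, put $k=\GCD\bigl(A,B,\frac{aA+bB}{d}\bigr)$.
\begin{itemize}
\item[(2)] The sign of $\gamma$ is $(-1)^{A+B-k}$. Equivalently, $\gamma>0$ exactly when $k$ is even or $A+B$ is odd.
\item[(3)] The number $\abs{\gamma}$ counts the permutations of $\ZZ/d\ZZ$ with exactly $k$ cycles, each consisting of $A/k$ steps $i\mapsto i+a$ and $B/k$ steps $i\mapsto i+b$.
\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{DMMMN}, part (3) is printed with $A,B$ in place of $A/k,B/k$. The form above is the one proved there.
\end{remark}

\subsection{Notation}
Let $P_{A,B}$ be the set of permutations of $\ZZ/d\ZZ$ that add $a$ to exactly $A$ elements, add $b$ to exactly $B$ elements, and fix the others. By the definitions of determinant and permanent,
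\begin{equation}\label{eq:expand}
\begin{aligned}
{}[\det\Circ_{(d;0,a,b)}]_{d-A-B,A,B}&=\sum_{\sigma\in P_{A,B}}\sgn(\sigma),\\
{}[\per\Circ_{(d;0,a,b)}]_{d-A-B,A,B}&=\abs{P_{A,B}}.
\end{aligned}
\end{equation}
Every permutation $\sigma$ satisfies $\sum_i(\sigma(i)-i)=0$ in $\ZZ/d\ZZ$. Hence $P_{A,B}$ is empty unless $d\mid aA+bB$.

\subsection{Structure of permutations}\label{structure}
Fix $\sigma\in P_{A,B}$ with $A+B>0$, and put
\[
c=b-a,\qquad k=\GCD\Bigl(A,B,\frac{aA+bB}{d}\Bigr),\qquad
n=\frac{A+B}{k},\qquad m=\frac{aA+bB}{k}.
\]
The choice of $k$ and the equality $m=na+(B/k)c$ give
\begin{equation}\label{eq:m}
m\equiv0\pmod d,\qquad m\equiv na\pmod c.
\end{equation}

Let $X$ be the set of integers whose class modulo $d$ is moved by $\sigma$. For $i\in X$, let $f(i)$ be the integer $i+a$ or $i+b$, according to the step that $\sigma$ takes at the class of $i$. Since $f$ lifts $\sigma$ and $f(i+d)=f(i)+d$, the map $f$ is a bijection of $X$.

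\begin{lemma}\label{lem:key}
For every $i\in X$ we have $f^n(i)=i+m$.
\end{lemma}

\begin{proof}
Put $g(i)=f^n(i)-m$. As $d\mid m$, this is a bijection of $X$ that commutes with $f$ and with translation by $d$. Each application of $f$ to a set of representatives of $X$ modulo $d$ gives another such set and raises its sum by $aA+bB$. Therefore
\begin{equation}\label{eq:sum}
\sum_{i\in X,\ 0\le i<d}\bigl(g(i)-i\bigr)=n(aA+bB)-(A+B)m=0.
\end{equation}
Since $g(i)-i$ has period $d$, it suffices to show that $g(i)>i$ never holds.

Split $X$ into \emph{layers} according to the residue modulo $c$. Since $f(i)\equiv i+a\pmod c$, the map $f$ sends each layer into a layer. It is strictly increasing on each of them, because it is injective and, for $i<j$ in the same layer,
\[
f(i)\le i+b\le j+a\le f(j).
\]
By \eqref{eq:m}, $g(i)\equiv i\pmod c$, so $g$ maps every layer increasingly onto itself. Such a map takes consecutive elements of the layer to consecutive elements, and thus shifts them all by the same number of places. In particular, if $g$ moves one point of a layer to the right, it moves the whole layer to the right.

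Suppose that $g(i)>i$ for some $i$. Applying $f^p$ to both sides and adding $qd$, we get $g(j)>j$ for all $j=f^p(i)+qd$ with $p,q\ge0$. Now $j\equiv i+pa+qd\pmod c$ and $\GCD(a,d,c)=\GCD(a,b,d)=1$, so every layer contains such a $j$. Hence $g$ moves all of $X$ to the right, contrary to \eqref{eq:sum}.
\end{proof}

\begin{corollary}\label{cor:cycles}
The permutation $\sigma$ has exactly $k$ cycles, each with $A/k$ steps of size $a$ and $B/k$ steps of size $b$. Consequently $\sgn(\sigma)=(-1)^{A+B-k}$.
\end{corollary}

\begin{proof}
Take a cycle with $A'$ steps of size $a$ and $B'$ steps of size $b$. It closes up, so $d\mid aA'+bB'$. By Lemma \ref{lem:key} and \eqref{eq:m}, $n$ consecutive steps go around the cycle a whole number $e\ge1$ of times and add up to $m$:
\[
e(A'+B')=\frac{A+B}{k},\qquad e(aA'+bB')=\frac{aA+bB}{k}.
\]
As $a\ne b$, this gives $(A,B)=ke(A',B')$. Then $ke$ divides $A$, $B$ and $(aA+bB)/d$, so $e=1$. Every cycle thus has the stated form, and there are $k$ of them because $\sigma$ moves $A+B$ points.
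\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $P_{0,0}$ contains only the identity. For $A+B>0$, all elements of $P_{A,B}$ have the same sign by Corollary \ref{cor:cycles}. Now apply \eqref{eq:expand}.
\end{proof}

\begin{remark}
The hypothesis $\GCD(a,b,d)=1$ was used only to pass from one layer to all the others. Without it, layers can move in opposite directions. In the example $(a,b,d)=(2,4,8)$, $\sigma=(0,2,4,6)(1,5)$ of \cite{DMMMN}, we have $n=3$ and $m=8$. There $g(i)=i-2$ on the even layer and $g(i)=i+4$ on the odd one.
\end{remark}

\subsection{Existence of permutations}\label{existence}
For Theorem \ref{thm:coef} we still need to know when $P_{A,B}$ is nonempty. The answer is a special case of Hall's theorem \cite{H}, but we prove it directly. The rule below is a version modulo $d$ of the lattice path construction in \cite[Section 4]{LWW}, arranged to produce all the cycles at once.

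\begin{lemma}\label{lem:exist}
If $d\mid aA+bB$, then $P_{A,B}\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose integers $\alpha,\beta$ with $\alpha a+\beta b\equiv1\pmod d$, and put $u=\alpha B-\beta A$. From $aA\equiv-bB$ we get $ua\equiv B$ and $ub\equiv-A$ modulo $d$. For $i\in\ZZ/d\ZZ$, let $r(i)\in[0,d)$ be the residue of $ui$, and define
\[
\sigma(i)=
\begin{cases}
i+a&\text{if } 0\le r(i)<A,\\
i+b&\text{if } A\le r(i)<A+B,\\
i&\text{if } A+B\le r(i)<d.
\end{cases}
\]
In the three cases $r(\sigma(i))$ equals $r(i)+B$, $r(i)-A$ and $r(i)$, and lies in $[B,A+B)$, $[0,B)$ and $[A+B,d)$, respectively. These intervals are disjoint, so $\sigma(i)$ determines the case and hence $i$. Thus $\sigma$ is a permutation.

The values of $r$ are the multiples of $h=\GCD(u,d)$ in $[0,d)$, each taken $h$ times. The congruences for $ua$ and $ub$ show that $h$ divides $A$ and $B$. So the first case occurs $A$ times and the second $B$ times.
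\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
If $A=B=0$, then $\gamma=1$, $k=0$ and all three claims hold. If $d\nmid aA+bB$, then $P_{A,B}$ is empty and $\gamma=0$. In the remaining cases, \eqref{eq:expand} and Corollary \ref{cor:cycles} give
\[
\gamma=(-1)^{A+B-k}\abs{P_{A,B}},
\]
which is nonzero by Lemma \ref{lem:exist}. This proves (1) and (2); the two forms of (2) agree because $k$ divides $A+B$. Finally, the permutations described in (3) belong to $P_{A,B}$, and by Corollary \ref{cor:cycles} they exhaust it.
\end{proof}

\begin{example}
Let $(a,b,d)=(2,5,30)$, so that none of $a$, $b$, $b-a$ is invertible modulo $d$. For $(A,B)=(10,8)$ we have $k=2$, $n=9$ and $m=30$. Lemma \ref{lem:exist}, with $u\equiv4$, gives
\[
(0,2,4,9,11,16,18,23,25)\,(15,17,19,24,26,1,3,8,10).
\]
Any nine consecutive steps add up to $30$, and the coefficient of $x^{12}y^{10}z^{8}$ in the determinant is positive.
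\end{example}

\section{On the minimality of GT-systems}\label{sec:GT}

We close with the application that motivated Theorem \ref{thm:main}. The deduction is the one in \cite[Section 3]{DMMMN}.

Let $\KK$ be an algebraically closed field of characteristic zero and $\zeta\in\KK$ a primitive $d$-th root of unity. An artinian ideal of $\KK[x,y,z]$ minimally generated by at most $d+1$ monomials of degree $d$ is a \emph{monomial Togliatti system} if these monomials become linearly dependent on a general line. It is \emph{minimal} if no proper subset of them generates such a system.

The \emph{GT-system} $I^d_{0,a,b}$ is generated by the monomials of degree $d$ invariant under $(x,y,z)\mapsto(x,\zeta^ay,\zeta^bz)$, that is, by the $x^{d-A-B}y^Az^B$ with $d\mid aA+bB$. Mezzetti and Mir\'o-Roig \cite{MM} proved that it is a monomial Togliatti system and conjectured that it is minimal.

\begin{theorem}[\cite{DMMMN}]
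The Togliatti system $I^d_{0,a,b}$ is minimal.
\end{theorem}

\begin{proof}
Since the generators are monomials, we may rescale the variables and take the general line to be $x+y+z=0$. A linear dependence among the generators on this line is a nonzero invariant form $F$ of degree $d$ divisible by $x+y+z$. By invariance, $F$ is divisible by all the forms $x+\zeta^{ja}y+\zeta^{jb}z$ with $0\le j<d$. No two of these are proportional, because $\GCD(a,b,d)=1$. So $F$ is a scalar multiple of their product. These forms are the eigenvalues of $\Circ_{(d;0,a,b)}$, so their product is its determinant. By Theorem \ref{thm:coef}(1), every generator occurs in $F$. Hence no proper subset of the generators is dependent on the line.
\end{proof}

\end{document}
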